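# Delooping the Tot tower by counting parity changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew and Stojanoska proved that, for a cosimplicial object in a pointed ∞-category, the fiber of $\mathrm{Tot}_m\to\mathrm{Tot}_n$ is naturally a $(2n-m+2)$-fold loop object. Their proof uses obstruction theory and does not identify the delooping. We give a short proof and an explicit formula. We filter the subsets of $\{0,\dots,m\}$ by their number of parity changes, and each step of the filtration supplies one loop through a Mayer–Vietoris square.

## 1. The theorem

Let $\mathcal C$ be a pointed ∞-category with finite limits, and write $0$ for its zero object. For $X\colon\Delta\to\mathcal C$, let $\mathrm{Tot}_kX$ be the limit of $X$ over the full subcategory $\Delta_{\le k}$ on $[0],\dots,[k]$.

Fix $0\le n\le m$. Let $P$ be the poset of nonempty subsets of $[m]=\{0,\dots,m\}$. Each $S\in P$ is a linearly ordered set, so there is a functor $P\to\Delta_{\le m}$. A cosimplicial object $X$ therefore gives a diagram $S\mapsto X(S)=X^{|S|-1}$ on $P$.

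For $S=\{s_0<\dots<s_k\}$, let $c(S)$ be its number of *parity changes*, that is, the number of odd gaps $s_i-s_{i-1}$. Put
$$P_j=\{S\in P: c(S)\ge j\},\qquad\text{so that}\qquad P=P_0\supseteq P_1\supseteq\cdots .$$
Finally, let $RX$ be the right Kan extension to $\Delta$ of $X|_{\Delta_{\le n}}$, and put $\overline X=\mathrm{fib}(X\to RX)$.

**Theorem.** *Let $0\le n\le m\le 2n+1$ and $r=2n-m+2$. Define $F_{n,m}\colon\mathrm{Fun}(\Delta,\mathcal C)\to\mathcal C$ by*
$$F_{n,m}(X)=\lim_{S\in P_r}\overline X(S).$$
*Then $F_{n,m}$ preserves limits of every shape that $\mathcal C$ admits, and there is a fiber sequence, natural in $X$,*
$$F_{n,m}(\Omega^rX)\simeq\Omega^rF_{n,m}(X)\longrightarrow \mathrm{Tot}_mX\longrightarrow\mathrm{Tot}_nX .$$

**Previous work.** The case $m=n+1$ is classical [BK, Ch. X]. A proof of that case using cubical diagrams appears in [BCKS, §5].

The existence of a limit-preserving $F_{n,m}$ in general is the main theorem of Mathew and Stojanoska [MS, Theorem 1]. Their statement leaves the existence of limits in $\mathcal C$ implicit, and their proof assumes it. I know of no other proof of the general case. They corepresent the fiber by a diagram of pointed spaces and identify the values of that diagram as wedges of spheres. They then desuspend the diagram using the Freudenthal suspension theorem and an obstruction theory for quasicategories, which they develop through the Bergner model structure. They note that this gives no explicit description of $F_{n,m}$.

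**What is new.** The formula for $F_{n,m}$ and the argument of Section 3 are new. The argument takes place directly in $\mathcal C$ and needs only finite limits. It uses no corepresenting diagram, connectivity estimate, suspension theorem or obstruction theory. The number $2n-m+2$ comes from a one-line count. We keep from [MS] only the routine first reduction, to a diagram on $P$ that vanishes on small sets, and we prove it again here.

Counting alternations is a familiar device in topological combinatorics, associated with Gale's lemma [G] and Kneser-type theorems [Z, §8]. Our sorting of sets by their number of parity changes and the parity of their first element is the analogue of the labelling of sign vectors in [Me].

## 2. Three standard facts

A category is *contractible* if its nerve is weakly contractible. A functor $I\to J$ is *initial* if $I\times_JJ_{/x}$ is contractible for every $x\in J$. For an inclusion of posets, this says that each $\{i\in I:i\le x\}$ is contractible.

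**(A) Cofinality.** *Restriction along an initial functor changes neither the existence nor the value of a limit.* This is Quillen's Theorem A for ∞-categories [HTT, Theorem 4.1.3.1 and Proposition 4.1.1.8, dualized].

**(B) Mayer–Vietoris.** *If a finite poset $Q$ is the union of upward closed subsets $A$ and $B$, then for every $Y\colon Q\to\mathcal C$ the restriction maps give*
$$\lim\nolimits_QY\simeq\lim\nolimits_AY\times_{\lim_{A\cap B}Y}\lim\nolimits_BY.$$
Indeed, every chain in $Q$ lies in $A$ or in $B$, because its least element does. So the nerve of $Q$ is the pushout of the nerves of $A$ and $B$ along their intersection, and the dual of [HTT, Proposition 4.4.2.2] applies.

**(C) Cubes.** *The functor $P\to\Delta_{\le m}$ is initial. Hence $\mathrm{Tot}_mX\simeq\lim_PX$.*

This is well known ([Si], [HA, Lemma 1.2.4.17]) and is also quoted in [MS]. For completeness, here is a proof.

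The comma category over $[k]$ is the face poset of a simplicial complex $K(m,k)$, whose simplices are the graphs of nonempty, weakly increasing partial maps from $[m]$ to $[k]$. We show by induction on $m$ that it is contractible for $0\le k\le m$. The complex $K(0,0)$ is a point. For $m\geq1$ and $0\le i\le k$, let $L_i\cong K(m-1,k-i)$ be the subcomplex of maps that are undefined at $0$ and take values $\ge i$. Then $K(m,k)$ is the union of the cones with base $L_i$ and apex $(0,i)$. The cone on $L_0$ is contractible. The other cones are attached to it along $L_1,\dots,L_k$, which are contractible by induction. So $K(m,k)$ is contractible. ∎

## 3. One loop for each parity change

**Proposition.** *Let $r\ge0$, and let $Y\colon P\to\mathcal C$ satisfy $Y(S)\simeq0$ whenever $c(S)<r$. Then, naturally in $Y$,*
$$\lim\nolimits_PY\simeq\Omega^r\lim\nolimits_{P_r}Y .$$

*Proof.* It suffices to show that $\lim_{P_j}Y\simeq\Omega\lim_{P_{j+1}}Y$ naturally, for each $0\le j<r$. Fix such a $j$.

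**Step 1: cover $P_j$ by two pieces.** For $\varepsilon\in\{0,1\}$, an *$\varepsilon$-sequence* is a sequence $i_0<\dots<i_j$ with $i_t\equiv t+\varepsilon\pmod 2$ for all $t$. Let $A^\varepsilon\subseteq P$ consist of the sets that contain an $\varepsilon$-sequence. It is upward closed.

Cut a set $S$ at its parity changes into $c(S)+1$ *blocks*. For example, $\{0,2,3,7,8\}$ is cut as $0,2\mid3,7\mid8$. An increasing sequence in $S$ with alternating parities has its terms in distinct blocks. Conversely, choosing one element from each of several consecutive blocks gives such a sequence. Therefore
$$A^\varepsilon=P_{j+1}\cup E^\varepsilon,\qquad\text{where}\quad E^\varepsilon=\{S: c(S)=j,\ \min S\equiv\varepsilon \bmod 2\}.$$
In particular $A^0\cup A^1=P_j$ and $A^0\cap A^1=P_{j+1}$. By (B), the restriction maps form a pullback square, natural in $Y$:
$$
\begin{array}{ccc}
\lim_{P_j}Y&\longrightarrow&\lim_{A^0}Y\\
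\downarrow&&\downarrow\\
\lim_{A^1}Y&\longrightarrow&\lim_{P_{j+1}}Y .
\end{array}\tag{1}
$$

**Step 2: the inclusion $E^\varepsilon\subseteq A^\varepsilon$ is initial.** Fix $S\in A^\varepsilon$. We must contract the poset $D=\{T\in E^\varepsilon:T\subseteq S\}$.

Writing each $T$ as its list of blocks identifies $D$ with the set of tuples $(B_0,\dots,B_j)$ of nonempty subsets of $S$ such that $\max B_{t-1}<\min B_t$ and all elements of $B_t$ have the parity of $t+\varepsilon$. The order is componentwise inclusion. Indeed, if $T\subseteq T'$ in $D$, any choice of one element from each block of $T$ is an $\varepsilon$-sequence, so it meets the $j+1$ blocks of $T'$ in order.

Choose an $\varepsilon$-sequence in $S$ greedily: put $g_{-1}=-1$, and let $g_t$ be the least element of $S$ that exceeds $g_{t-1}$ and has the parity of $t+\varepsilon$. For any $\varepsilon$-sequence $(i_t)$ in $S$, induction on $t$ shows that $g_t$ exists and $g_t\le i_t$. In particular, $g_t\le\min B_t$ for every $(B_0,\dots,B_j)\in D$. So the following formulas define order-preserving maps $D\to D$:
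$$
\begin{aligned}
f_t(B_0,\dots,B_j)&=(\{g_0\},\dots,\{g_{t-1}\},\,B_t,\,B_{t+1},\dots,B_j) &&(0\le t\le j+1),\\
h_t(B_0,\dots,B_j)&=(\{g_0\},\dots,\{g_{t-1}\},\,B_t\cup\{g_t\},\,B_{t+1},\dots,B_j) &&(0\le t\le j).
\end{aligned}
$$
They satisfy
$$\mathrm{id}=f_0\le h_0\ge f_1\le h_1\ge\dots\le h_j\ge f_{j+1}=\text{constant}.$$
Comparable maps of posets induce homotopic maps of nerves, so $D$ is contractible.

**Step 3: conclude.** Since $j<r$, the diagram $Y$ vanishes on $E^\varepsilon$. By Step 2 and (A),
$$\lim\nolimits_{A^\varepsilon}Y\simeq\lim\nolimits_{E^\varepsilon}Y\simeq0\qquad(\varepsilon=0,1).$$
This also holds if $A^\varepsilon$ is empty, since the empty limit is $0$. Thus (1) is a pullback square of functors of $Y$ whose upper right and lower left corners are zero. It exhibits the required natural equivalence $\lim_{P_j}Y\simeq\Omega\lim_{P_{j+1}}Y$. ∎

## 4. Proof of the theorem

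**The reduction.** The Kan extension $RX$ is given by
$$(RX)^k=\lim_{[k]\to[i],\ i\le n}X^i .$$
In this indexing category the surjections form a finite poset. Its inclusion is initial, because image factorization gives each comma category a terminal object. So $RX$ exists.

Since $\Delta_{\le n}$ is a full subcategory, $X\to RX$ is an equivalence in degrees $\le n$. Hence $\overline X^k\simeq0$ for $k\le n$.

The restriction of $RX$ to $\Delta_{\le m}$ is again a right Kan extension from $\Delta_{\le n}$, and a right Kan extension has the same limit as the diagram it extends [HTT, §4.3.2]. So $\mathrm{Tot}_mRX\simeq\mathrm{Tot}_nRX\simeq\mathrm{Tot}_nX$, compatibly with the maps from $\mathrm{Tot}_mX$. Taking fibers and using (C), we get
$$\mathrm{fib}(\mathrm{Tot}_mX\to\mathrm{Tot}_nX)\simeq\mathrm{Tot}_m\overline X\simeq\lim\nolimits_P\overline X. \tag{2}$$

**The count.** Let $S=\{s_0<\dots<s_k\}\subseteq[m]$ have $c(S)<r$. Each even gap is at least $2$ and each odd gap is at least $1$, so $2k-c(S)\le s_k-s_0\le m$. Therefore
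$$2k\le m+r-1=2n+1 .$$
So $k\le n$, and $\overline X(S)=\overline X^k\simeq0$.

The Proposition now applies to $\overline X$. Together with (2), it gives a natural equivalence
$$\mathrm{fib}(\mathrm{Tot}_mX\to\mathrm{Tot}_nX)\simeq\Omega^r\lim\nolimits_{P_r}\overline X=\Omega^rF_{n,m}(X).$$
Finally, $F_{n,m}$ is built from restrictions and finite limits, so it commutes with limits. In particular, $F_{n,m}(\Omega^rX)\simeq\Omega^rF_{n,m}(X)$. ∎

## 5. Complements

Nothing in this section is needed for the proof. We keep the assumptions $n\le m\le 2n+1$ and $r=2n-m+2$.

**The classical case.** If $m=n+1$, then $r=m$ and $P_r=\{[m]\}$. Also $(RX)^m$ is the matching object. So $F_{m-1,m}(X)=\overline X^m$ is the normalized term $N^mX$, and the theorem is exactly the classical formula $\mathrm{fib}(\mathrm{Tot}_mX\to\mathrm{Tot}_{m-1}X)\simeq\Omega^mN^mX$.

**Towers.** For $n\le k\le m$, apply the Proposition to $\overline X$ with $[k]$ in place of $[m]$, keeping the same $r$. The conditions defining $P_j$ and $A^\varepsilon$ do not depend on $k$, so the squares (1) are compatible with restriction from $[k]$ to $[k-1]$. Hence the whole tower
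$$\{\mathrm{fib}(\mathrm{Tot}_kX\to\mathrm{Tot}_nX)\}_{n\le k\le m}$$
is $\Omega^r$ of the tower $\{\lim_{S\subseteq[k],\,c(S)\ge r}\overline X(S)\}_{n\le k\le m}$, and is a functor of $\Omega^rX$. This recovers the strengthening that [MS] use to study spectral sequence differentials.

**Open covers.** Let a pointed space $Z$ be covered by open sets $U_0,\dots,U_m$ containing the basepoint. Suppose that $U_S=\bigcap_{i\in S}U_i$ is weakly contractible whenever $1\le|S|\le n+1$. By [DI], $Z$ is weakly equivalent to the homotopy colimit of the $U_S$ over $P^{\mathrm{op}}$. The pointed and unpointed homotopy colimits agree, since $P$ is contractible. Apply the count and the Proposition in $\mathcal S_*^{\mathrm{op}}$, the opposite of the ∞-category of pointed spaces. This gives
$$Z\simeq\Sigma^r\operatorname*{hocolim}_{S\in P_r^{\mathrm{op}}}U_S ,$$
where the homotopy colimit is pointed. This is [MS, Theorem 2], with an explicit desuspension.

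**Sharpness.** Mathew and Stojanoska use cup products to show that the range $m\le 2n+1$ cannot be enlarged. Steenrod squares show in the same way that $r$ cannot be increased for any $n<m\le2n+1$.

Let $K$ be the minimal Eilenberg–Mac Lane simplicial set $K(\mathbb F_2,n+1)$, regarded as a cosimplicial object of $\mathcal S_*^{\mathrm{op}}$. Its partial totalizations are the realizations of its skeleta, and its $n$-skeleton is a point. The fiber in the theorem is therefore $W=|\mathrm{sk}_mK|$.

Put $d=m-n-1$, so $0\le d\le n$. The fundamental class $\iota$ satisfies $\mathrm{Sq}^d\iota\ne0$ in $H^m(K;\mathbb F_2)$, and this group injects into $H^m(W;\mathbb F_2)$. If $W$ were an $(r+1)$-fold suspension, $\iota|_W$ would be the suspension of a reduced class of degree $n-r=d-1$. But $\mathrm{Sq}^d$ commutes with suspension and vanishes on every such class, a contradiction.
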